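\documentclass[amsmath,amssymb,prd]{revtex4}
\usepackage{hyperref}

\begin{document}

\title{Deflection Angle of Regular Black Holes in Nonlinear Electrodynamics to All Orders: Convergence up to the Shadow Edge in Vacuum and Plasma}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this article, the deflection of light by the Ay\'on-Beato--Garc\'ia regular black hole is obtained exactly, for every charge that admits a horizon, in vacuum and in a homogeneous plasma. In vacuum, we give every coefficient of the series in the inverse impact parameter $1/b$. We prove that all of them are positive and that the series converges precisely when $b$ exceeds the shadow radius $b_c$. In a plasma, the usual series can fail for rays that pass well outside the shadow, and we determine its exact range of convergence. The failure is removed by expanding in $(b^2+d)^{-1/2}$ with an explicit constant $d$: the new series has positive coefficients and converges for all scattered rays at all propagating frequencies. Each truncation comes with a two-sided error bound. Moreover, the exact angle is proved to decrease with $b$ and the charge $q$, and to increase with the mass $m$ and the plasma frequency. The same coefficients give the vacuum time delay and, after one logarithm is summed, an approximation that converges uniformly from the weak field to the shadow edge.
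\end{abstract}

\maketitle

\section{Introduction}\label{secI}

The bending of light is among the oldest tests of general relativity, and it is now a standard way of comparing black hole models. Regular black holes, whose curvature stays finite at the center, form an important class of such models \cite{Bardeen,Hayward}. Ay\'on-Beato and Garc\'ia (ABG) found an exact solution of this kind in general relativity coupled to nonlinear electrodynamics \cite{ABG}.

Gibbons and Werner \cite{GW} expressed the deflection angle as an integral of the curvature of the optical metric, and Crisnejo and Gallo \cite{CG} extended their method to plasmas. Lensing by ABG black holes was studied in Refs.~\cite{Ghaf,Jusufi}. More recently, Sarkar et al.~\cite{Sarkar} applied the Gauss-Bonnet method to this solution in vacuum and in a homogeneous plasma. They estimated the angle through order $b^{-5}$, using a straight ray and the flat area element, and read its dependence on the parameters from plots.

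Systematic expansions to any finite order are available for general static spherical metrics \cite{KP,Jia,HJ}. Li, Li and Jia \cite{LLJ} gave the corresponding series in a homogeneous plasma and checked its first orders numerically. All-order formulas in terms of an effective potential are also known in post-Minkowskian scattering \cite{KaP,BCD}. These formulas do not by themselves tell us for which rays the series represents the angle. That question has been answered for special vacuum cases. Sasaki and Suzuki \cite{SS} solved the Schwarzschild problem with hypergeometric functions. Sasaki \cite{Sasaki} treated the Reissner-Nordstr\"om problem, including the sign and growth of the coefficients. Pantig and \"Ovg\"un \cite{PO1} derived the Schwarzschild coefficients by Lagrange inversion and showed that the series converges down to the critical ray. They later obtained a different Schwarzschild series with a uniform truncation bound \cite{PO2}. These works use the cubic or quartic form of the orbit equation. The ABG orbit equation is not polynomial, and the expansion of its metric function has infinitely many terms of each sign.

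In the present study, we settle the convergence problem for the whole ABG black hole family, in vacuum and in any homogeneous plasma through which the light can propagate. Two ingredients make this possible. The first is that the \emph{logarithm} of the inverse metric function has positive Taylor coefficients. The second is a shift of $b^2$ that preserves this positivity in a plasma. To our knowledge, the plasma result is new even for $q=0$. As in Ref.~\cite{Sarkar}, light is a test field on the background metric. The additional mode of nonlinear electrodynamics, which follows an effective metric \cite{Novello,Ghaf}, is not treated.

The article is arranged as follows. We describe the black hole and prove the positivity property in Sec.~\ref{secII}. An exact form of the Gauss-Bonnet method is given in Sec.~\ref{secIII}. The deflection angle is obtained in vacuum in Sec.~\ref{secIV} and in plasma in Sec.~\ref{secV}, and its dependence on the parameters is analyzed in Sec.~\ref{secVI}. The time delay and the shadow edge are studied in Secs.~\ref{secVII} and \ref{secVIII}. The results are collected in Sec.~\ref{secIX}.

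\section{Regular Black Hole in Nonlinear Electrodynamics}\label{secII}

With $G=c=1$, the ABG solution of mass $m>0$ and charge $q\ge0$ reads \cite{ABG}
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad
f=1-\psi,\qquad
\psi=\frac{2mr^2}{(r^2+q^2)^{3/2}}-\frac{q^2r^2}{(r^2+q^2)^2}.\label{metric}
\end{equation}
We write $u=1/r$, and $[u^n]A$ for the $n$th Taylor coefficient of $A$. The notation $A\succeq B$ means that no Taylor coefficient of $A-B$ is negative. We use Pringsheim's theorem: a power series with non-negative coefficients and finite radius of convergence is singular at the positive point of its circle of convergence \cite{FS}.

Let $y$ be the positive root of $y(1+y)(1+2y)=1$, so that $0.398<y<0.4$. For $q>0$, put $z=qu/\sqrt y$ and $\mu=2m\sqrt y/q$. Then
\begin{equation}
f=\frac{1+3yz^2+y^2z^4-\mu z\sqrt{1+yz^2}}{(1+yz^2)^2}.
\end{equation}
A horizon is a solution of $\mu=(1+3yz^2+y^2z^4)/(z\sqrt{1+yz^2})$. The derivative of the right side has the sign of $x(1+x)(1+2x)-1$ with $x=yz^2$, so its minimum is at $z=1$. Hence a horizon exists if and only if
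\begin{equation}
\mu\ge\lambda\equiv\frac{1+3y+y^2}{\sqrt{1+y}},\qquad 1.989<\lambda<1.995 .
\end{equation}
This is the known range $q\le q_{\max}\approx0.634m$, which we assume throughout. The outer horizon is denoted by $r_+$.

We now show that
\begin{equation}
\ln\frac1f=\sum_{n\ge1}L_nu^n,\qquad L_n>0\quad\text{for all }n\ge1\text{ and }0\le q\le q_{\max}.\label{pos}
\end{equation}
For $q=0$ this is clear. For $q>0$ we first treat the extremal case and then deduce the others from it.

\subsection{Extremal black hole}

For $\mu=\lambda$, the numerator $N(z)=\sum N_kz^k$ of $f$ is holomorphic in $|z|<y^{-1/2}$ and has a double zero at $z=1$. Write $N=(1-z)^2R$ with $R=\sum R_nz^n$. Since $N(1)=N'(1)=0$,
\begin{equation}
R_n=\sum_{k\le n}(n+1-k)N_k=\sum_{k\ge n+2}(k-n-1)N_k .\label{Rn}
\end{equation}
The first form gives
\begin{equation}
R_0=1,\qquad 0<R_1=2-\lambda<0.011,\qquad 0<R_2=3-2\lambda+3y<0.222 .
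\end{equation}
For $k\ge5$ only odd $k$ occur. By Euler's beta integral,
\begin{equation}
N_{2j+1}=-\lambda\binom{1/2}{j}y^j=\lambda\int_0^1(-xy)^j\,d\nu,\qquad d\nu=\frac{\sqrt{1-x}}{\pi x^{3/2}}\,dx,
\end{equation}
where $\int x^2d\nu=1/8$ and $\int x^3d\nu=1/16$. Summing the second form of Eq.~(\ref{Rn}) under the integral, we get for $i\ge0$
\begin{equation}
R_{2i+3}=\lambda\int_0^1(-xy)^{i+2}\frac{1-xy}{(1+xy)^2}\,d\nu,\qquad
R_{2i+4}=\lambda\int_0^1(-xy)^{i+3}\frac{2}{(1+xy)^2}\,d\nu .
\end{equation}
Therefore $|R_{2i+3}|\le0.04\,(0.4)^i$ and $|R_{2i+4}|\le0.016\,(0.4)^i$.

Let $\|A\|$ be the sum of the absolute values of the Taylor coefficients of $A$, so that $\|AB\|\le\|A\|\|B\|$. The above estimates yield
\begin{equation}
\|R-1\|<0.011+0.222+\frac{0.056}{0.6}<\frac13,\qquad \|1/R\|<\frac32,\qquad \max_n n|R_n|<\frac49 .\label{norms}
\end{equation}
Thus every coefficient of $zR'/R$ is smaller than $2/3$ in absolute value. The extremal metric function is $f_{\rm e}=(1-z)^2R/(1+yz^2)^2$, and so for $n\ge1$
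\begin{equation}
n\,[z^n]\ln\frac1{f_{\rm e}}=[z^n]\left(\frac{2z}{1-z}-\frac{zR'}{R}+\frac{4yz^2}{1+yz^2}\right)>2-\frac23-4y^2>0 .
\end{equation}

\subsection{Non-extremal black holes}

For $\mu>\lambda$, we have
\begin{equation}
f=f_{\rm e}\,[1-(\mu-\lambda)Y],\qquad Y=\frac{z\,Q}{(1-z)^2},\qquad Q=\frac{\sqrt{1+yz^2}}{R}.
\end{equation}
Since $\|\sqrt{1+yz^2}-1\|=1-\sqrt{1-y}<0.226$, Eq.~(\ref{norms}) gives $\|Q-1\|<\frac32(0.226+\frac13)<1$. As $Q(0)=1$, all partial sums of the coefficients of $Q$ are positive. Hence $Q/(1-z)\succeq0$ and $Y\succeq0$. It follows that
\begin{equation}
\ln\frac1f=\ln\frac1{f_{\rm e}}+\sum_{k\ge1}\frac{(\mu-\lambda)^kY^k}{k}\succeq\ln\frac1{f_{\rm e}},
\end{equation}
which proves Eq.~(\ref{pos}).

The function $\ln(1/f)$ is real analytic on $0\le u<1/r_+$ and diverges at the end of this interval. By Pringsheim's theorem its radius of convergence is $1/r_+$. Consequently, for every $s>0$, the function $f^{-s}$ has positive coefficients and is holomorphic and free of zeros in the complex region $|r|>r_+$. In particular,
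\begin{equation}
g\equiv\frac1f-1=2mu+u^2h(u),\qquad h=(4m^2-q^2)+(8m^3-7mq^2)u+\cdots,\label{gh}
\end{equation}
and all coefficients of $h$ are positive.

\section{Exact Gauss-Bonnet Method}\label{secIII}

In a cold homogeneous plasma of frequency $\omega_e$, light of frequency $\omega_\infty>\omega_e$ at infinity has the squared refractive index $1-f\omega_e^2/\omega_\infty^2$ \cite{CG}. We define
\begin{equation}
\kappa=\left(1-\frac{\omega_e^2}{\omega_\infty^2}\right)^{-1}\ge1 ,
\end{equation}
so that $\kappa=1$ is the vacuum. The equatorial optical metric, normalized to be Euclidean at infinity, is
\begin{equation}
d\sigma^2=d\ell^2+\rho^2d\phi^2,\qquad d\ell=\frac{\rho\,dr}{r\sqrt f},\qquad
\rho^2=F(r)\equiv r^2(1+\kappa g)=r^2+2\kappa mr+\kappa h(1/r).\label{opt}
\end{equation}
By Eq.~(\ref{gh}), $F''>0$ on $(r_+,\infty)$, and $F$ diverges at both ends. It therefore has a unique minimum, at the photon sphere $r_c$. A ray is scattered if and only if its impact parameter exceeds the shadow radius
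\begin{equation}
b_c=\sqrt{F(r_c)} .
\end{equation}
Its closest approach $r_0>r_c$ then satisfies $F(r_0)=b^2$.

Let $D$ be the region outside the ray, with $\phi$ unwrapped if the ray winds. The Gauss-Bonnet theorem gives the deflection angle as $\theta=-\iint_D\mathcal G\,d\mathcal A$ \cite{GW}. Here $\mathcal G\,d\mathcal A=-\rho_{\ell\ell}\,d\ell\,d\phi$ and $\rho_\ell\to1$ at infinity, so $\theta=\int(1-\rho_\ell)\,d\phi$ along the ray. Let $\chi\in(0,\pi)$ be the angle between the ray and the inward radial direction. Clairaut's relation $\rho\sin\chi=b$ implies $d\chi=\rho_\ell\,d\phi$. Thus, with no approximation,
\begin{equation}
\pi+\theta=\int_0^\pi\frac{d\chi}{\rho_\ell}\bigg|_{\rho=b/\sin\chi},\qquad \frac1{\rho_\ell}=\frac{2F}{r\sqrt f\,F'} .\label{exact}
\end{equation}
This angular variable is the one used by Huang and Jia \cite{HJ}; see also Ref.~\cite{PO1}.

We now introduce a constant $d>-b_c^2$ and put
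\begin{equation}
\beta=\sqrt{b^2+d},\qquad \beta_c=\sqrt{b_c^2+d},\qquad w=(F+d)^{-1/2}.
\end{equation}
The substitution $b\cot\chi=\beta\cot\tau$ gives $w=\sin\tau/\beta$ and $d\chi=(b/\beta)(F+d)F^{-1}d\tau$. Equation~(\ref{exact}) becomes
\begin{equation}
\pi+\theta=\frac b\beta\int_0^\pi\Phi\!\left(\frac{\sin\tau}{\beta}\right)d\tau,\qquad
\Phi(w)=\frac{2(F+d)}{r\sqrt f\,F'}=\frac1{\sqrt f}\frac{d\ln u}{d\ln w}.\label{Phi}
\end{equation}
Near $u=0$ we have $w=u(1+\kappa g+d\,u^2)^{-1/2}$. Changing the variable from $w$ to $u$ in Cauchy's formula, as in Lagrange inversion, we find the Taylor coefficients of $\Phi$:
\begin{equation}
\Phi_n=\frac1{2\pi i}\oint\frac{du}{u\sqrt f\,w^n}=[u^n]\,f^{-1/2}\left(1+\kappa g+d\,u^2\right)^{n/2}.\label{Phin}
\end{equation}
Whenever $1/\beta$ lies inside the circle of convergence of $\Phi$, termwise integration yields
\begin{equation}
\theta=-\pi+\frac b\beta\sum_{n\ge0}\frac{c_n\Phi_n}{\beta^n},\qquad
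c_n=\int_0^\pi\sin^n\tau\,d\tau=\frac{\sqrt\pi\,\Gamma(\frac{n+1}2)}{\Gamma(\frac n2+1)} .\label{series}
\end{equation}
Since $c_n^{1/n}\to1$, this series has the same radius of convergence as $\Phi$.

The function $\Phi$ is real analytic on $0\le w<1/\beta_c$, where $F'>0$, and it diverges as $w\to1/\beta_c$. Pringsheim's theorem therefore gives the criterion used below: \emph{if all $\Phi_n$ are positive, the series (\ref{series}) has radius of convergence exactly $1/\beta_c$, and it equals the deflection angle for every $b>b_c$.}

In that case, let $\theta_N$ be Eq.~(\ref{series}) truncated after $n=N$. Because $c_n$ decreases with $n$, the error obeys
\begin{equation}
0<\theta-\theta_N<c_{N+1}\frac b\beta\left[\frac{2\beta^2}{r_0\sqrt{f(r_0)}\,F'(r_0)}-\sum_{n=0}^N\frac{\Phi_n}{\beta^n}\right].\label{error}
\end{equation}
The first term in the bracket is $\Phi(1/\beta)$, so the bound requires no integration. Its ratio to the true error tends to one as $b\to\infty$.

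\section{Deflection Angle in Vacuum}\label{secIV}

For $\kappa=1$ and $d=0$, Eq.~(\ref{Phin}) reduces to $\Phi_n=[u^n]f^{-(n+1)/2}$, which is positive by Eq.~(\ref{pos}). The criterion of Sec.~\ref{secIII} applies. Expanding $(1-\psi)^{-(n+1)/2}$ by the binomial theorem, we obtain
\begin{equation}
\theta=\sum_{n\ge1}\frac{a_n}{b^n}\quad\text{for all }b>b_c,\qquad
a_n=c_n\sum_{p+2l+2i=n}\frac{\left(\frac{n+1}2\right)_{p+l}\left(\frac{3p}2+2l\right)_i}{p!\,l!\,i!}\,(2m)^p(-q^2)^{l+i}>0 .\label{vac}
\end{equation}
Here $p,l,i$ are non-negative integers and $(x)_k$ is the rising factorial. The first terms are
\begin{eqnarray}
\theta&=&\frac{4m}b+\frac{3\pi(5m^2-q^2)}{4b^2}+\frac{8m(16m^2-9q^2)}{3b^3}+\frac{45\pi(77m^4-70m^2q^2+5q^4)}{64b^4}\nonumber\\
&&+\frac{4m(896m^4-1120m^2q^2+207q^4)}{5b^5}+\cdots .\label{vac5}
\end{eqnarray}

Positivity also gives $\Phi_n\le r_c^nf(r_c)^{-(n+1)/2}=b_c^{n+1}/r_c$. Hence, in addition to Eq.~(\ref{error}), there is a bound that does not involve the turning point:
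\begin{equation}
0<\theta-\sum_{n=1}^N\frac{a_n}{b^n}<c_{N+1}\frac{b_c}{r_c}\,\frac{(b_c/b)^{N+1}}{1-b_c/b}.\label{vacerr}
\end{equation}

For $q=0$, Eq.~(\ref{vac5}) gives the known Schwarzschild coefficients $4$, $15\pi/4$, $128/3$, $3465\pi/64$ and $3584/5$ \cite{KP}. The estimate of Ref.~\cite{Sarkar} contains the terms $4m/b$ and $-3\pi q^2/4b^2$ correctly. It omits the higher powers of the mass alone, and its remaining coefficients differ from the exact ones. For example, the coefficient of $mq^2/b^3$ is $-24$ rather than $-16/3$. A straight ray and a flat area element do not retain all contributions at these orders.

\section{Deflection Angle in Plasma}\label{secV}

For $\kappa>1$, the half-integer powers in Eq.~(\ref{Phin}) can produce negative coefficients. We first show that a suitable $d$ prevents this, and then that $d=0$ is not always sufficient.

\subsection{A convergent series at every frequency}

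Completing the square in Eq.~(\ref{opt}), we have
\begin{equation}
F+d=(r+\kappa m)^2+H(u),\qquad H=(d-d_0)+\kappa\,[h(u)-h(0)],\qquad d_0\equiv\kappa\left[(\kappa-4)m^2+q^2\right].\label{square}
\end{equation}
Choose any $d\ge d_0$. Then $H\succeq0$ by Eq.~(\ref{gh}), and in particular $b_c^2+d>0$. The relation $F+d=w^{-2}$ can be written as
\begin{equation}
u=\frac w{1-X},\qquad X=\kappa mw+1-\sqrt{1-w^2H(u)} .\label{fix}
\end{equation}
Both $1-\sqrt{1-x}$ and $1/(1-x)$ have non-negative coefficients. Hence Eq.~(\ref{fix}) expresses each Taylor coefficient of $u(w)$ as a polynomial with non-negative coefficients in the preceding ones. By induction, $u(w)\succeq0$, and therefore $X(w)\succeq\kappa mw$. Since $f^{-1/2}\succeq1$ as a series in $u$, the same holds as a series in $w$. Thus
\begin{equation}
\Phi=f^{-1/2}\left(1+\frac{w\,dX/dw}{1-X}\right)\succeq\frac1{1-\kappa mw},
\end{equation}
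that is, $\Phi_n\ge(\kappa m)^n>0$. The criterion of Sec.~\ref{secIII} now gives our main result. \emph{For every $0\le q\le q_{\max}$, every $0\le\omega_e<\omega_\infty$ and every $d\ge d_0$,}
\begin{equation}
\theta=-\pi+b\sum_{n\ge0}\frac{B_n}{(b^2+d)^{(n+1)/2}}\quad\text{for all }b>b_c,\qquad
B_n=c_n[u^n]\,f^{-1/2}\left(1-\kappa+\frac\kappa f+d\,u^2\right)^{n/2}>0 .\label{main}
\end{equation}
\emph{The radius of convergence corresponds exactly to $b=b_c$, and every truncation obeys Eq.~(\ref{error}).}

The first coefficients are $B_0=\pi$ and
\begin{eqnarray}
B_1&=&2(1+\kappa)m,\nonumber\\
B_2&=&\frac\pi4\left[3(1+4\kappa)m^2-(1+2\kappa)q^2+2d\right],\label{B}\\
B_3&=&\frac23(5+45\kappa+15\kappa^2-\kappa^3)m^3-2(2+9\kappa+\kappa^2)mq^2+2(1+\kappa)m\,d .\nonumber
\end{eqnarray}
For $d=q=0$ they agree with the Schwarzschild result of Ref.~\cite{LLJ}, and for $d=0$, $\kappa=1$ they agree with Eq.~(\ref{vac5}). The leading plasma correction is $2(\kappa-1)m/b$, a term that is absent from the estimate of Ref.~\cite{Sarkar}.

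The shift has a simple meaning. For the admissible choice $d=\kappa^2m^2$, replacing $\Phi$ by $1/(1-\kappa mw)$ in Eq.~(\ref{Phi}) gives $2\arctan(\kappa m/b)$. This is the Newtonian deflection of a particle with the asymptotic group velocity $\kappa^{-1/2}$. Its singularities at $b=\pm i\kappa m$ are sent to $\beta=0$ by the shift.

\subsection{Range of the usual series in $1/b$}

If $\kappa\le4-q^2/m^2$, then $d_0\le0$ and we may take $d=0$ in Eq.~(\ref{main}). The usual series then has positive coefficients and converges for all $b>b_c$. This covers $\omega_e/\omega_\infty\le0.84$ for every charge.

For arbitrary $\kappa$, we set $d=0$ and regard $F$ as a holomorphic function on $\Omega=\{|r|>r_c\}$. On the boundary circle, positivity gives $|F|\le b_c^2$, while $F\sim r^2$ at infinity. By the argument principle, the equation $F(r)=\zeta$ has exactly two roots in $\Omega$, counted with multiplicity, whenever $|\zeta|>b_c^2$. The derivative $F'$ is holomorphic across the boundary and behaves as $2r$ at infinity, so it has finitely many zeros $r_j$ in $\Omega$. Define
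\begin{equation}
b_*^2=\max\left\{b_c^2,\ |F(r_j)|\right\}.\label{bstar}
\end{equation}
For $0<|w|<1/b_*$, the two roots of $F=w^{-2}$ are distinct. The root $r\simeq1/w$ is single valued near $w=0$, and hence on the whole punctured disc. So $\Phi$ is holomorphic for $|w|<1/b_*$. If $b_*>b_c$, the two roots merge at some $r_j$ as $w$ approaches a point of the boundary circle. There $F'\to0$ and $\Phi$ is unbounded. If $b_*=b_c$, the same happens at $w=1/b_c$. Thus \emph{the series in $1/b$ converges to $\theta$ for $b>b_*$ and diverges for $b<b_*$.}

We next show that $b_*$ can exceed $b_c$. For real $r>2m$ we have $f\ge1-2m/r$, and hence
\begin{equation}
|h(-1/r)|\le h(1/r)\le\frac{4m^2r}{r-2m}.
\end{equation}
For $\kappa>2$ this gives
\begin{equation}
r_c^2<b_c^2\le F(4m)\le16(1+\kappa)m^2,\qquad F(-\kappa m)\le-\kappa^2m^2\,\frac{\kappa-6}{\kappa-2}.
\end{equation}
For $\kappa\ge22$, we have $\kappa^2(\kappa-6)>16(1+\kappa)(\kappa-2)$, since the difference is $\kappa^2(\kappa-22)+16\kappa+32$. Then $\kappa m>r_c$ and $F(-\kappa m)<-b_c^2\le F(-r_c)$. As $F\to+\infty$ for $r\to-\infty$, the function $F$ has an interior minimum on $(-\infty,-r_c)$, with value at most $F(-\kappa m)$. Therefore
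\begin{equation}
b_*\ge\kappa m\sqrt{\frac{\kappa-6}{\kappa-2}}>4m\sqrt{1+\kappa}\ge b_c\qquad(\kappa\ge22).\label{fail}
\end{equation}
In particular, for $\omega_e/\omega_\infty\ge0.98$ the usual series diverges on an interval of scattered rays, whatever the charge. Moreover, $b_*/b_c\to\infty$ as $\omega_\infty\to\omega_e$. Equation~(\ref{main}) converges throughout this interval.

For $q=0$ the threshold can be found exactly. The nonzero critical points of $F$ are the roots of $r^2+(\kappa-4)mr-4(\kappa-1)m^2=0$. For $\kappa>4$ the negative root lies in $\Omega$ and has $F<0$. The two critical values add up to $(8+20\kappa-\kappa^2)m^2$. Hence $b_*>b_c$ if and only if $\kappa>10+6\sqrt3\approx20.4$.

\section{Analysis of the Deflection Angle}\label{secVI}

We now determine how the exact angle depends on $b$, $q$, $m$ and $\omega_e$, for all $\kappa\ge1$ and all $b>b_c$. The integrand of Eq.~(\ref{exact}) is
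\begin{equation}
\frac1{\rho_\ell}=\frac{f^{-1/2}}{1-\eta/2},\qquad \eta=u\,\partial_u\Lambda,\qquad \Lambda=\ln(1+\kappa g).\label{eta}
\end{equation}
It is evaluated at the solution $u<1/r_c$ of $u^{-2}e^{\Lambda}=b^2/\sin^2\chi$. In this range $\eta<2$, and $u^{-2}e^\Lambda$ decreases with $u$.

\subsection{Deflection angle against the impact parameter $b$}

The terms of the positive series $1+\kappa g$, divided by their sum, form a probability distribution on the exponents $n$. Its mean is $\eta$ and its variance is $u\,\partial_u\eta>0$. Since $f^{-1/2}$ also increases with $u$, so does the integrand (\ref{eta}). At fixed $\chi$, a larger $b$ gives a smaller $u$. Hence $\theta$ decreases strictly with $b$.

For any other parameter $p$, suppose that $\partial_p\psi\ge0$ and that $\partial_p\Lambda$ is positive and increasing in $u$. Raising $p$ then raises the integrand at fixed $u$, and it also raises the value of $u$ that belongs to a given $\chi$. Hence $\theta$ increases strictly with $p$. For a parameter of the metric, we have
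\begin{equation}
\partial_p\Lambda=\frac{\partial_p\psi}{\psi}\cdot\frac\kappa f\cdot\frac{\psi}{1+(\kappa-1)\psi}.
\end{equation}
The last two factors are positive and increasing in $u$ outside the horizon. It is therefore enough to show the same for $\partial_p\psi/\psi$. We use $v=(r^2+q^2)^{-1/2}$, which increases with $u$ and satisfies $q^2v<m$.

\subsection{Deflection angle against the charge $q$}

For $p=-q^2$, Eq.~(\ref{metric}) gives
\begin{equation}
\frac{\partial_p\psi}{\psi}=\frac{v+3mv^2-2q^2v^3}{2m-q^2v}.
\end{equation}
The numerator vanishes at $v=0$ and has derivative $1+6v(m-q^2v)>0$. The denominator is positive and non-increasing. Thus $\theta$ decreases strictly with $q$.

\subsection{Deflection angle against the mass $m$ and the plasma frequency $\omega_e$}

For $p=m$, we have $\partial_p\psi/\psi=2/(2m-q^2v)$, which is positive and non-decreasing. Thus $\theta$ increases strictly with $m$. For $p=\kappa$, the function $\psi$ is unchanged and $\partial_p\Lambda=g/(1+\kappa g)$ is positive and increasing. Thus $\theta$ increases strictly with $\omega_e/\omega_\infty$.

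\section{Time Delay}\label{secVII}

In vacuum, the coordinate travel time is the optical length of the ray. With $d=0$, its element is $dt=b\,\Phi(\sin\chi/b)\,d\chi/\sin^2\chi$. Let the ray pass through its turning point between a source at $r_s$ and a viewer at $r_v$. Put $\rho_j=r_j/\sqrt{f(r_j)}$ and $\chi_j=\arcsin(b/\rho_j)$ for $j=s,v$. Using $\Phi_1=2m$ and $\Phi_n=a_n/c_n$, we obtain
\begin{equation}
T=\sum_{j=s,v}\left[\sqrt{\rho_j^2-b^2}+2m\,\mathrm{arccosh}\frac{\rho_j}b+\sum_{n\ge2}\frac{a_n}{c_nb^{n-1}}\int_{\chi_j}^{\pi/2}\sin^{n-2}\chi\,d\chi\right].\label{time}
\end{equation}
Expansions of this form were introduced by Liu and Jia \cite{LJ}. By Sec.~\ref{secIV}, the ABG series has positive terms and converges for every $b>b_c$. The delay between two images is the difference of the corresponding values of $T$. It is therefore given by convergent series even when the rays wind around the black hole.

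\section{Shadow Edge}\label{secVIII}

Since $F'(r_c)=0$, we have $db_c^2/dp=b_c^2\,\partial_p\Lambda(r_c)$. By Sec.~\ref{secVI}, the shadow radius decreases with $q$ and increases with $m$ and $\omega_e$. We now show that the coefficients $B_n$ also determine the deflection at the edge of the shadow. Let $d\ge d_0$, $w_c=1/\beta_c$ and $u_c=1/r_c$.

First, $w_c$ is the only singularity of $\Phi$ on $|w|=w_c$. Indeed, the series $u(w)=w+\kappa mw^2+\cdots$ has non-negative coefficients, is analytic on $[0,w_c)$, and tends to $u_c$ as $w\to w_c$. It therefore converges absolutely on $|w|\le w_c$, with $|u|<u_c$ except at $w=w_c$. At any other point of the circle, Eqs.~(\ref{square}) and (\ref{fix}) show that $u\neq0$ and
\begin{equation}
|r+\kappa m|^2=\frac{|1-w^2H(u)|}{w_c^2}\ge\beta_c^2-H(u_c)=(r_c+\kappa m)^2,\qquad
|u^2H'(u)|<u_c^2H'(u_c)=2(r_c+\kappa m).
\end{equation}
The last equality is $F'(r_c)=0$. Hence $F'=2(r+\kappa m)-u^2H'(u)\ne0$ at that point. The inverse function theorem then continues $u$ and $\Phi$ across it.

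Next, since $F''(r_c)>0$, the root $r$ is a holomorphic function of $\epsilon^{1/2}$ near $w_c$, where $\epsilon=1-w/w_c$. To leading order, $\frac12F''(r_c)(r-r_c)^2=2\beta_c^2\epsilon$. Thus $\epsilon^{1/2}\Phi$ is holomorphic in $\epsilon^{1/2}$, with value $A=\beta_c/[r_c\sqrt{f(r_c)F''(r_c)}]$ at $\epsilon=0$. For a function whose only singularity on the circle of convergence is of this form, Darboux's theorem \cite{FS} states that $\Phi_n=A\beta_c^n(\pi n)^{-1/2}[1+O(1/n)]$. Together with $c_n=(2\pi/n)^{1/2}[1+O(1/n)]$, this gives
\begin{equation}
e_n\equiv\frac{B_n}{\beta_c^n}-\frac Kn=O(n^{-2}),\qquad K=\frac{\beta_c}{r_c}\sqrt{\frac{2}{f(r_c)F''(r_c)}} .\label{large}
\end{equation}
In particular, the series (\ref{main}) diverges at $b=b_c$. Summing the terms $K/n$, we arrive at
\begin{equation}
\theta=-\pi+\frac b\beta\left[\pi-K\ln\left(1-\frac{\beta_c}\beta\right)+\sum_{n\ge1}e_n\left(\frac{\beta_c}\beta\right)^n\right].\label{unif}
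\end{equation}
The factor $b/\beta$ is bounded. Hence, for fixed $m,q,\kappa,d$, truncating the sum after $N$ terms leaves an error $O(1/N)$ \emph{uniformly in} $b>b_c$.

Logarithmic resummations have been used as approximations in post-Minkowskian scattering \cite{DR,LWB}. Equation~(\ref{large}) proves that the present one converges. For the Schwarzschild vacuum alone, the special series of Ref.~\cite{PO2} converges faster.

Finally, $1-\beta_c/\beta\sim(b_c/\beta_c)^2(b/b_c-1)$ as $b\to b_c$. Equation~(\ref{unif}) then takes the strong deflection form of Bozza \cite{Bozza}, $\theta=-\bar a\ln(b/b_c-1)+\bar b+o(1)$, with
\begin{equation}
\bar a=\frac{b_c}{\beta_c}K,\qquad
\bar b=2\bar a\ln\frac{\beta_c}{b_c}+\frac{b_c}{\beta_c}\left(\pi+\sum_{n\ge1}e_n\right)-\pi .\label{strong}
\end{equation}
For $q=0$ and $\kappa=1$, we have $r_c=3m$, $f(r_c)=1/3$ and $F''(r_c)=18$, which gives the Schwarzschild value $\bar a=1$.

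\section{Results and Conclusion}\label{secIX}

We have replaced finite-order estimates of the deflection by the ABG black hole with an exact series of known range. For all $q\le q_{\max}$, all $\omega_e<\omega_\infty$ and all $b>b_c$, the angle is
\begin{equation*}
\theta=-\pi+b\sum_{n\ge0}\frac{c_n\,[u^n]f^{-1/2}\left(1-\kappa+\kappa/f+d\,u^2\right)^{n/2}}{(b^2+d)^{(n+1)/2}},\qquad d\ge\kappa\left[(\kappa-4)m^2+q^2\right].
\end{equation*}
The following properties have been proved:
\begin{itemize}
\item Every term of the sum is positive, and convergence stops exactly at the shadow edge. Each truncation is a lower bound, and Eq.~(\ref{error}) supplies an upper bound.

\item In vacuum, and in plasma with $\kappa\le4-q^2/m^2$, one may take $d=0$. In general, the series in $1/b$ converges down to the value $b_*$ of Eq.~(\ref{bstar}), which exceeds $b_c$ whenever $\kappa\ge22$.

\item The exact angle decreases with $b$ and $q$, and increases with $m$ and $\omega_e$. The trends observed graphically in Ref.~\cite{Sarkar} therefore hold for all scattered rays.

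\item The same coefficients give the vacuum travel time (\ref{time}), the uniformly convergent formula (\ref{unif}), and the strong deflection constants (\ref{strong}).
\end{itemize}

The proof of Eq.~(\ref{main}) uses the metric only through the positivity property (\ref{pos}) and the first two coefficients of $1/f$. It therefore applies unchanged to Reissner-Nordstr\"om black holes in plasma, for which $nL_n=r_+^n+r_-^n$. Inhomogeneous plasmas, horizonless configurations and the effective-metric mode of nonlinear electrodynamics are not covered by our results and are left for future work.

\begin{thebibliography}{99}
\bibitem{Bardeen} J. M. Bardeen, in \emph{Proceedings of GR5} (Tbilisi, 1968), p. 174.
\bibitem{Hayward} S. A. Hayward, Phys. Rev. Lett. \textbf{96}, 031103 (2006).
\bibitem{ABG} E. Ay\'on-Beato and A. Garc\'ia, Phys. Rev. Lett. \textbf{80}, 5056 (1998).
\bibitem{GW} G. W. Gibbons and M. C. Werner, Class. Quantum Grav. \textbf{25}, 235009 (2008).
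\bibitem{CG} G. Crisnejo and E. Gallo, Phys. Rev. D \textbf{97}, 124016 (2018).
\bibitem{Ghaf} H. Ghaffarnejad et al., arXiv:1601.05749.
\bibitem{Jusufi} K. Jusufi et al., arXiv:1804.00643.
\bibitem{Sarkar} S. Sarkar, N. Sarkar, H. H. Shah, P. Balo and F. Rahaman, arXiv:2509.02633.
\bibitem{KP} C. R. Keeton and A. O. Petters, Phys. Rev. D \textbf{72}, 104006 (2005).
\bibitem{Jia} J. Jia, arXiv:2001.02038.
\bibitem{HJ} K. Huang and J. Jia, arXiv:2003.08250.
\bibitem{LLJ} G. Li, Z. Li and J. Jia, arXiv:2607.22401.
\bibitem{KaP} G. K\"alin and R. A. Porto, arXiv:1910.03008.
\bibitem{BCD} N. E. J. Bjerrum-Bohr, A. Cristofoli and P. H. Damgaard, arXiv:1910.09366.
\bibitem{SS} T. Sasaki and H. Suzuki, arXiv:2009.03713.
\bibitem{Sasaki} T. Sasaki, arXiv:2311.14278.
\bibitem{PO1} R. C. Pantig and A. \"Ovg\"un, arXiv:2608.12423.
\bibitem{PO2} R. C. Pantig and A. \"Ovg\"un, arXiv:2612.44157.
\bibitem{Novello} M. Novello, V. A. De Lorenci, J. M. Salim and R. Klippert, Phys. Rev. D \textbf{61}, 045001 (2000).
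\bibitem{FS} P. Flajolet and R. Sedgewick, \emph{Analytic Combinatorics} (Cambridge University Press, 2009), Chaps. IV and VI.
\bibitem{LJ} H. Liu and J. Jia, Chin. Phys. C \textbf{45}, 083102 (2021).
\bibitem{DR} T. Damour and P. Rettegno, Phys. Rev. D \textbf{107}, 064051 (2023).
\bibitem{LWB} O. Long, C. Whittall and L. Barack, arXiv:2406.08363.
\bibitem{Bozza} V. Bozza, Phys. Rev. D \textbf{66}, 103001 (2002).
\end{thebibliography}

\end{document}
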